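\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}
\title[Recognizing representable matroids]{On recognizing matroids representable over a set of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truemper showed that regular matroids can be recognized in polynomial time from a rank oracle. Mayhew, Whittle, and Van Zwam conjectured the same for near-regular matroids, and observed that it fails for dyadic matroids.

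We settle the recognition problem for every other class defined by representability over all fields in a given set: each such class requires exponentially many rank evaluations. This includes the sixth-root-of-unity matroids, the golden-mean matroids, and the matroids representable over all fields with at least four elements. Except in the sixth-root-of-unity case, the lower bound holds for $k$-connected inputs, for every fixed $k$. The near-regular case remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Seymour's Decomposition Theorem \cite{s80} made the class of regular matroids algorithmically tractable. Truemper \cite{t82} used it to show that one can decide in polynomial time whether a matroid, given by a rank oracle, is representable over every field. In contrast, Seymour \cite{s81} showed that deciding whether a matroid is binary takes exponentially many rank evaluations. So requiring representability over more fields can make recognition easier.

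For a nonempty set $\cF$ of fields, let $\cM(\cF)$ be the class of matroids that are representable over every field in $\cF$. The two results above lead to the following question.

\begin{problem}\label{prob:main}
For which sets $\cF$ can $\cM(\cF)$ be recognized in polynomial time from a rank oracle?
\end{problem}

Several of these classes have names. We take as definitions that the \emph{sixth-root-of-unity}, \emph{dyadic}, and \emph{near-regular} matroids are the ternary matroids that are also representable over $\GF(4)$, $\GF(5)$, and $\GF(8)$, respectively; see Whittle \cite{w97}. The \emph{golden-mean} matroids are those representable over both $\GF(4)$ and $\GF(5)$.

Mayhew, Whittle, and Van Zwam \cite[Section 5]{mwvz11} recorded that dyadic matroids cannot be recognized in polynomial time. The proof, found independently by Geelen and by Mayhew, uses ternary swirls. Large ternary swirls are dyadic but not near-regular, so they are not representable over $\GF(4)$. That proof therefore says nothing about sixth-root-of-unity or golden-mean matroids, and to our knowledge Problem \ref{prob:main} has been open for both. For near-regular matroids, a positive answer is expected.

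\begin{conjecture}[{\cite[Conjecture 5.5]{mwvz11}}]\label{con:nr}
Near-regular matroids can be recognized in polynomial time from a rank oracle.
\end{conjecture}

We solve Problem \ref{prob:main} in every case other than the one covered by this conjecture. Say that a class $\cM$ is \emph{hard} if there is a real number $c>1$ such that, for infinitely many $n$, every algorithm that decides membership in $\cM$ makes at least $c^n$ rank evaluations on some $n$-element input. We allow randomized algorithms with error probability at most $1/3$, and count the expected number of evaluations.

\begin{theorem}\label{thm:main}
Let $\cF$ be a nonempty set of fields. If $\cM(\cF)$ is neither the class of regular matroids nor the class of near-regular matroids, then $\cM(\cF)$ is hard.
\end{theorem}

The spikes and swirls used in the earlier lower bounds have many $3$-separations, so one might hope that the difficulty disappears for highly connected inputs. It does not.

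\begin{theorem}\label{thm:connected}
Let $\cF$ be a nonempty set of fields such that $\cM(\cF)$ is not the class of regular, near-regular, or sixth-root-of-unity matroids. Then, for every $k$, the class $\cM(\cF)$ is hard even when the input is promised to be $k$-connected.
\end{theorem}

Our construction resembles the one with which Grace and Van Zwam \cite{gvz18} disproved a perturbation conjecture for highly connected matroids. They attach graphic gadgets to a frame matroid across a nonstandard frame representation of $M(K_4)$. The same gadget appears in recent work of Geelen, Gerards, and Whittle \cite{ggw26}. Because a gadget is graphic, it has no effect on representability, although it does not respect the frame.

Our examples are projections of graphic matroids. We choose the graph to have exponentially many partitions into two induced paths, and each partition becomes a circuit-hyperplane. As in \cite{gvz18}, graphs of large girth supply the connectivity. For sixth-root-of-unity matroids we need a variant with three paths, whose ends can be permuted only cyclically.

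The adversary argument with circuit-hyperplanes is Seymour's \cite{s81}. Closely related graphs, built on pairs of spanning paths, were used by Chen and Geelen \cite{cg18} and by Chen and Whittle \cite{cw18} in their work on frame and lifted-graphic matroids.

Section \ref{sec:prelim} collects the tools we need. In Section \ref{sec:construction} we build the matroids and prove both theorems. Section \ref{sec:discussion} gives a consequence for signed-graphic matroids and describes what is left open.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of Oxley \cite{o11}. In particular, a matroid on $E$ is $k$-connected if and only if $\lambda(Z)\geq\min\{|Z|,|E-Z|,k-1\}$ for all $Z\subseteq E$. We use the following classification.

\begin{theorem}[Whittle \cite{w97}]\label{thm:whittle}
If $\GF(3)\in\cF$, then $\cM(\cF)=\cM(\{\GF(3),\GF(q)\})$ for some $q\in\{2,3,4,5,7,8\}$.
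\end{theorem}

We also use Tutte's theorem that a binary matroid representable over a field of characteristic other than $2$ is regular \cite[Section 6.6]{o11}.

Relaxing a circuit-hyperplane $X$ increases the rank of $X$ by one and changes the rank of no other set. In particular, it preserves $k$-connectivity.

\begin{lemma}\label{lem:adversary}
Suppose that $M\in\cM$ has $N$ circuit-hyperplanes whose relaxations are not in $\cM$. An algorithm that decides membership in $\cM$ for $M$ and for these relaxations makes at least $N/3$ rank evaluations on input $M$, in expectation.
\end{lemma}

\begin{proof}
Let $X$ be one of the circuit-hyperplanes. Run the algorithm on $M$ and on the relaxation of $X$ with the same random choices. The two runs agree unless the first evaluates the rank of $X$. The acceptance probabilities differ by at least $1/3$, so this happens with probability at least $1/3$. Now sum over $X$.
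\end{proof}

All of our examples are projections of graphic matroids. Let $G=(V,E)$ be a connected graph and let $\bF$ be a field. Identify each vertex with the corresponding unit vector of $\bF^V$. Orient the edges arbitrarily, and identify an edge from $u$ to $v$ with $u-v$. For $q\in\bF^V$ and $S\subseteq V$, let $q(S)$ be the sum of the entries of $q$ on $S$. The edges span the space of vectors $q$ with $q(V)=0$.

\begin{definition}
Let $Q$ be a subspace of $\{q\in\bF^V:q(V)=0\}$. Then $M(G,Q)$ is the matroid on $E$ represented by the images of the edges in $\bF^V/Q$.
\end{definition}

This matroid has rank $|V|-1-\dim Q$. Its linear dependencies are the vectors $f\in\bF^E$ whose \emph{boundary} $\partial f=\sum_{e\in E}f(e)e$ lies in $Q$.

If $F$ is the edge set of a spanning forest whose components have vertex sets $K_1,\ldots,K_c$, then we write
\[Q_F=\{(q(K_1),\ldots,q(K_c)):q\in Q\}\subseteq\bF^c.\]
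The unit vectors of $\bF^c$ are denoted by $e_1,\ldots,e_c$.

\begin{lemma}\label{lem:rank}
Let $d=\dim Q$. The following hold in $M(G,Q)$.
\begin{itemize}
\item[(i)] The rank of $F$ is $|F|-d+\dim Q_F$.
\item[(ii)] An edge joining $K_i$ to $K_j$ is in the closure of $F$ if and only if $e_i-e_j\in Q_F$.
\item[(iii)] The bases are the spanning forests $F$ with $d+1$ components and $\dim Q_F=d$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of the map $q\mapsto(q(K_1),\ldots,q(K_c))$ on $\bF^V$ is the span of $F$. So $F$ and $Q$ together span the preimage of $Q_F$, which has dimension $|F|+\dim Q_F$. This gives (i) and (ii). A basis is an independent forest with $|V|-1-d$ edges, so (iii) follows from (i).
\end{proof}

The last two lemmas of this section are needed only for Theorem \ref{thm:connected}. The first is standard.

\begin{lemma}\label{lem:cayley}
For every $k\geq3$ there are arbitrarily large $2k$-regular bipartite graphs that are $k$-connected and have girth at least $k$.
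\end{lemma}

\begin{proof}
The free product of $2k$ groups of order $2$ is residually finite. Hence, for every $g\geq k$, it has a normal subgroup of finite index that consists of words of even length and contains no nontrivial word of length less than $g$. The Cayley graph of the quotient is connected, bipartite, and $2k$-regular, and has girth at least $g$. A connected vertex-transitive graph of degree $d$ has connectivity at least $\frac23(d+1)$; see \cite[Theorem 3.4.2]{gr01}.
\end{proof}

The next proof is a switching argument in the style of Sauer and Spencer \cite{ss78}. Two parallel edges count as a cycle of length $2$.

\begin{lemma}\label{lem:place}
Let $H$ and $K$ be graphs of girth at least $k\geq3$ whose maximum degrees sum to at most $\Delta\geq2$. Suppose that $K$ is bipartite with both classes of size $L>\Delta^{k+1}$, and let $U$ and $U'$ be disjoint $L$-element subsets of $V(H)$. Then one can add to $H$ the edges of a copy of $K$ with classes $U$ and $U'$ so that the girth remains at least $k$.
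\end{lemma}

\begin{proof}
Choose the copy so that the girth $\ell$ of the resulting graph $J$ is as large as possible and, subject to this, $J$ has as few cycles of length $\ell$ as possible. Suppose that $\ell<k$, and let $C$ be a cycle of length $\ell$. Then $C$ has a vertex $v$ at which an edge of $H$ meets an edge of $K$. We may assume that $v\in U$. Since $L>\Delta^{k+1}$, some $w\in U$ is at distance more than $k$ from $v$ in $J$.

Form a graph $S$ from $J$ by splitting $v$ into $v_H$ and $v_K$, which receive the edges of $H$ and of $K$ respectively, and splitting $w$ in the same way. Let $J'$ be obtained from $S$ by identifying $v_H$ with $w_K$, and $w_H$ with $v_K$. Then $J'$ also arises from $H$ by adding a copy of $K$ with classes $U$ and $U'$.

Let $C'$ be a cycle of $J'$ of length at most $\ell$. In $S$, its edges form a cycle, or one or two paths with ends among the four new vertices. No such path joins a copy of $v$ to a copy of $w$, because it is too short. So if the edges do not form a cycle of $S$, then they form a path from $v_H$ to $v_K$ and a path from $w_H$ to $w_K$. Each of these is a cycle of $J$, so $C'$ has length at least $2\ell$, a contradiction.

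Thus $C'$ is a cycle of $S$. It is then a closed trail in $J$ of length at most $\ell$, and hence a cycle of $J$ of length exactly $\ell$. It differs from $C$, which is not a cycle of $S$. Therefore $J'$ contradicts the choice of $J$.
\end{proof}

\section{The Construction}
\label{sec:construction}

Our graphs are built from many gadgets in a row, each of which can be traversed in two ways.

\begin{definition}\label{def:chain}
A \emph{chain of width $w$ and length $m$} is a simple connected graph $G$, together with disjoint $w$-element vertex sets $W_0,\ldots,W_m$ and edge sets $P_j^0,P_j^1$ for $1\leq j\leq m$, such that the following hold.
\begin{itemize}
\item[(i)] The sets $P_j^0$ and $P_j^1$ are disjoint. Each forms $w$ vertex-disjoint paths from $W_{j-1}$ to $W_j$, and both cover the same vertex set $V_j$.
\item[(ii)] We have $V(G)=V_1\cup\cdots\cup V_m$ and $V_j\cap V_{j+1}=W_j$, and $V_i\cap V_j=\emptyset$ when $|i-j|\geq2$.
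\item[(iii)] For each $\sigma\in\{0,1\}^m$, the $w$ paths formed by
\[X_\sigma=P_1^{\sigma_1}\cup\cdots\cup P_m^{\sigma_m}\]
are induced paths of $G$.
\end{itemize}
We call $P_j^0\cup P_j^1$ the $j$-th \emph{gadget}. The graph $G$ may have edges that lie in no gadget.
\end{definition}

Each $X_\sigma$ is a spanning forest whose components are $w$ paths from $W_0$ to $W_m$.

\begin{lemma}\label{lem:chain}
Let $G$ be a chain of width $w\geq2$ and length $m\geq2$, and let $M=M(G,Q)$, where $\dim Q=w-1$. Suppose that
\begin{itemize}
\item[(a)] for each $\sigma$, the space $Q_{X_\sigma}$ has dimension $w-2$ and contains no vector $e_i-e_j$ with $i\neq j$, and
\item[(b)] each $q\in Q$ is zero outside $W_0\cup W_m$, and on each of $W_0$ and $W_m$ it is either identically zero or nowhere zero.
\end{itemize}
Then each of the $2^m$ sets $X_\sigma$ is a circuit-hyperplane of $M$, and its relaxation is not representable over any field.
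\end{lemma}

\begin{proof}
We first check that the sets can be relaxed.

\begin{claim}\label{cla:ch}
Each $X_\sigma$ is a circuit-hyperplane.
\end{claim}

\begin{subproof}
We have $r(M)=|V(G)|-w=|X_\sigma|$. By (a) and Lemma \ref{lem:rank}(i), the rank of $X_\sigma$ is $|X_\sigma|-1$. Every other edge joins two different paths of $X_\sigma$, so $X_\sigma$ is a flat by (a) and Lemma \ref{lem:rank}(ii).

Up to scaling, there is exactly one nonzero dependency $f$ supported in $X_\sigma$. Since $X_\sigma$ is a forest, $\partial f\neq0$. By (b), $\partial f$ is nowhere zero on at least one of $W_0$ and $W_m$, and is zero at the internal vertices of the paths. Along each path, $f$ is therefore equal up to sign to the value of $\partial f$ at either end. So the support of $f$ is all of $X_\sigma$.
\end{subproof}

\begin{claim}\label{cla:series}
Let $\{i,j\}=\{1,2\}$ and $\tau\in\{0,1\}^m$. Then $P_i^{\tau_i}$ is contained in a series class of $M|(X_\tau\cup P_j^{1-\tau_j})$.
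\end{claim}

\begin{subproof}
Let $f$ be a dependency of this restriction. If $i=1$, consider the paths of $P_1^{\tau_1}$, starting in $W_0$. If $i=2$, consider the paths of $P_2^{\tau_2}\cup\cdots\cup P_m^{\tau_m}$, starting in $W_m$. In both cases the paths meet $V_j$ only in their last vertices. So along each path, $f$ is equal up to sign to the value of $\partial f$ at the first vertex. By (b), $f$ is either identically zero or nowhere zero on $P_i^{\tau_i}$. Thus every circuit of the restriction that meets $P_i^{\tau_i}$ contains it, and $X_\tau$ is such a circuit.
\end{subproof}

Fix $\sigma$. Write
\[A=P_1^{\sigma_1},\quad A'=P_1^{1-\sigma_1},\quad B=P_2^{\sigma_2},\quad B'=P_2^{1-\sigma_2},\]
and let $R=X_\sigma-(A\cup B)$. Let $M'$ be obtained from $M$ by relaxing $X_\sigma$, and suppose that $M'$ has a representation over some field. By Claim \ref{cla:ch}, this representation has dependencies $f$, $g$, and $h$ with supports
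\[A'\cup B\cup R,\qquad A\cup B'\cup R,\qquad A'\cup B'\cup R,\]
respectively.

The set $A'\cup B\cup B'\cup R$ does not contain $X_\sigma$, so $M$ and $M'$ agree on it. By Claim \ref{cla:series}, the elements of $A'$ are in series in this restriction. Hence $f$ and $h$ are proportional on $A'$, and we scale $f$ so that they agree there. In the same way, we scale $g$ so that it agrees with $h$ on $B'$.

Now $f+g-h$ vanishes on $A'\cup B'$, and is nonzero on $A$. So $X_\sigma$ is dependent in $M'$. This is a contradiction, since $X_\sigma$ is a basis of $M'$.
\end{proof}

We apply the lemma first with width three.

\begin{theorem}\label{thm:sixth}
For every $m\geq2$, there is a sixth-root-of-unity matroid with $6m$ elements that has $2^m$ circuit-hyperplanes whose relaxations are not representable over any field.
\end{theorem}

\begin{proof}
For $0\leq j\leq m$, let $W_j=\{v_{j,t}:t\in\mathbb{Z}_3\}$. For $1\leq j\leq m$ and $\varepsilon\in\{0,1\}$, let
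\[P_j^\varepsilon=\{v_{j-1,t}\,v_{j,t+\varepsilon}:t\in\mathbb{Z}_3\}.\]
Let $G$ be the graph with these $6m$ edges. Each gadget is a $6$-cycle, and $P_j^0$ and $P_j^1$ are its two perfect matchings. Each path of $X_\sigma$ has one vertex in every $W_j$, so it is induced. Thus $G$ is a chain.

Let $\bF$ be any field with an element $\omega$ satisfying $\omega^2+\omega+1=0$. Let $Q$ be spanned by
\[p=\sum_{t\in\mathbb{Z}_3}\omega^tv_{0,t}\qquad\text{and}\qquad p'=\sum_{t\in\mathbb{Z}_3}\omega^tv_{m,t},\]
and let $M=M(G,Q)$. The paths of $X_\sigma$ join $v_{0,t}$ to $v_{m,t+s}$, where $s=\sigma_1+\cdots+\sigma_m$. So the images of $p$ and $p'$ in $Q_{X_\sigma}$ are $(1,\omega,\omega^2)$ and $\omega^s(1,\omega,\omega^2)$. This gives condition (a) of Lemma \ref{lem:chain}, and condition (b) is clear.

\begin{claim}\label{cla:field}
The matroid $M$ does not depend on the choice of $\bF$ and $\omega$.
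\end{claim}

\begin{subproof}
Let $F$ be a spanning forest with components $K_1,K_2,K_3$, and let $u$ and $u'$ be the images of $p$ and $p'$ in $Q_F$. By Lemma \ref{lem:rank}(iii), $F$ is a basis if and only if $u$ and $u'$ are linearly independent. We show that this depends only on how the components meet $W_0$ and $W_m$.

If $W_0$ or $W_m$ lies in one component, then $u$ or $u'$ is zero, and $F$ is not a basis.

Next suppose that $W_0$ meets exactly two components, say $K_1$ and $K_2$. A sum of one or two of $1,\omega,\omega^2$ has the form $\pm\omega^t$, so $u$ is a nonzero multiple of $e_1-e_2$. The entries of $u'$ sum to zero. Hence $u'$ is independent of $u$ if and only if $p'(K_3)\neq0$, that is, if and only if $K_3$ contains one or two vertices of $W_m$. The case in which $W_m$ meets exactly two components is symmetric.

Finally, suppose that $W_0$ and $W_m$ both meet all three components. Then $F$ contains three disjoint paths from $W_0$ to $W_m$. Each path meets every $W_j$, and $|W_j|=3$, so each path meets every $W_j$ exactly once. The paths therefore use a perfect matching of each gadget, and $F=X_\sigma$ for some $\sigma$. As we saw above, $u$ and $u'$ are then proportional, so $F$ is not a basis.
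\end{subproof}

Both $\GF(3)$ and $\GF(4)$ contain a root of $x^2+x+1$. By Claim \ref{cla:field}, $M$ is a sixth-root-of-unity matroid. The result now follows from Lemma \ref{lem:chain}.
\end{proof}

We turn to chains of width two, which can be made highly connected.

\begin{lemma}\label{lem:graph}
For every $k\geq3$ there is a constant $c$ such that, for every $m\geq k$, there is a chain $G$ of width $2$ and length $m$, with $W_0=\{s_1,s_2\}$ and $W_m=\{t_1,t_2\}$, satisfying the following.
\begin{itemize}
\item[(i)] Each $X_\sigma$ joins $s_1$ to $t_1$ and $s_2$ to $t_2$.
\item[(ii)] $G$ is $k$-connected, has girth at least $k$, and has at most $cm$ edges.
\item[(iii)] The distance from $s_1$ to each of $s_2$, $t_1$, and $t_2$ is at least $k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta=8k+5$. By Lemma \ref{lem:cayley}, there is a $2k$-regular, $k$-connected bipartite graph $K$ of girth at least $k$ whose classes have size $L>\Delta^{k+1}$. We fix $K$ independently of $m$.

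We first build one gadget. Take disjoint $L$-element sets $A,A',B,B'$. Using Lemma \ref{lem:place} four times, place a cycle of length $2L$ on each of the pairs
\[(A,B),\quad(A',B'),\quad(A,B'),\quad(A',B),\]
so that the union has girth at least $k$. Choose $a\in A$ and $a'\in A'$ at distance at least $k$. Split $a$ into vertices $a^-$ and $a^+$, each receiving one edge from each of the two cycles through $a$. Split $a'$ into $a'^-$ and $a'^+$ in the same way. The four cycles become paths from $a^-$ to $a^+$ or from $a'^-$ to $a'^+$. Let $P^0$ consist of the first two paths and $P^1$ of the last two.

Take $m$ copies of this gadget. For $j<m$, identify $a^+$ and $a'^+$ in the $j$-th copy with $a^-$ and $a'^-$, respectively, in the next. Call the resulting graph $H$, and let $B_j$ and $B_j'$ be the $j$-th copies of $B$ and $B'$.

List the vertices arising from $A$ as $x_0,\ldots,x_{mL}$, so that $x_{(j-1)L}$ and $x_{jL}$ are the vertices $a^-$ and $a^+$ of the $j$-th gadget, and the rest of the $j$-th copy of $A$ is listed between them. List the vertices arising from $A'$ as $x_0',\ldots,x_{mL}'$ in the same way. Let $W_j=\{x_{jL},x_{jL}'\}$, and put
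\[s_1=x_0,\quad s_2=x_0',\quad t_1=x_{mL},\quad t_2=x_{mL}'.\]

\begin{claim}\label{cla:girth}
The graph $H+s_1s_2$ has girth at least $k$.
\end{claim}

\begin{subproof}
A path of $H$ from some $x_{iL}$ to some $x_{jL}'$ contains a path inside one gadget from a copy of $a$ to a copy of $a'$. So it has length at least $k$. Every cycle that uses $s_1s_2$, or uses edges of two gadgets, contains such a path. Any other cycle lies in one gadget. It gives a closed trail in the graph from which the gadget was split, so it too has length at least $k$.
\end{subproof}

Cover $\{0,\ldots,mL\}$ by the intervals of $L$ consecutive integers in it that either start at a multiple of $\lceil L/2\rceil$ or end at $mL$. Each integer lies in at most three of these intervals, and consecutive intervals share at least $\lfloor L/2\rfloor\geq k$ integers.

We now add copies of $K$ to $H+s_1s_2$, one at a time. For each interval $I$, add a copy with classes $\{x_i:i\in I\}$ and $\{x_i':i\in I\}$. For each $j$, add a copy with classes $B_j$ and $B_j'$. The maximum degree never exceeds $6k+5$, so by Claim \ref{cla:girth} and Lemma \ref{lem:place} we can keep the girth at least $k$ throughout. Finally, delete the edge $s_1s_2$, and call the result $G$.

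\begin{claim}
The graph $G$ is a chain satisfying (i).
\end{claim}

\begin{subproof}
Conditions (i) and (ii) of Definition \ref{def:chain} hold by construction. One path of $X_\sigma$ joins $s_1$ to $t_1$. Its vertices are all the $x_i$, together with $B_j$ whenever $\sigma_j=0$ and $B_j'$ whenever $\sigma_j=1$. The other path joins $s_2$ to $t_2$ and contains the remaining vertices. Every edge of $P_j^{1-\sigma_j}$, and every edge of a copy of $K$, has one end on each path. So both paths are induced.
\end{subproof}

\begin{claim}
The graph $G$ satisfies (ii) and (iii).
\end{claim}

\begin{subproof}
The copies of $K$ on consecutive intervals share at least $k$ vertices. So their union is a $k$-connected graph $G_0$ containing every $x_i$ and $x_i'$. The copy of $K$ on $B_j\cup B_j'$ is $k$-connected, and $P_j^0$ contains a matching of size $L\geq k$ between it and $G_0$. Hence $G$ is $k$-connected. It has $4mL+2$ vertices and maximum degree at most $\Delta$, which gives the bound on the number of edges.

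Since $G+s_1s_2$ has girth at least $k$, the distance from $s_1$ to $s_2$ is at least $k-1$. Give $x_i$ and $x_i'$ the level $\lceil i/L\rceil$, and give each vertex of $B_j\cup B_j'$ the level $j$. The levels of adjacent vertices differ by at most one. So the distance from $s_1$ to each of $t_1$ and $t_2$ is at least $m\geq k$.
\end{subproof}

The last two claims prove the lemma.
\end{proof}

\begin{theorem}\label{thm:width2}
Let $\cF$ be one of the following collections of fields:
\begin{itemize}
\item[(i)] all fields with at least four elements,
\item[(ii)] all fields of characteristic other than $2$, or
\item[(iii)] all fields of characteristic $2$.
\end{itemize}
For every $k\geq2$ there is a constant $c$ such that, for every $m>k$, some $k$-connected matroid in $\cM(\cF)$ with at most $cm$ elements has $2^m$ circuit-hyperplanes whose relaxations are not representable over any field.
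\end{theorem}

\begin{proof}
Let $G=(V,E)$ be given by Lemma \ref{lem:graph}, with $k+1$ in place of $k$. For a field $\bF$ and a nonzero $\gamma\in\bF$, let $Q$ be spanned by
\[p=(s_1-t_1)+\gamma(s_2-t_2),\]
and let $M=M(G,Q)$. By Lemma \ref{lem:graph}(i), we have $Q_{X_\sigma}=\{0\}$ for every $\sigma$. So both conditions of Lemma \ref{lem:chain} hold, and $M$ has the required circuit-hyperplanes.

\begin{claim}\label{cla:rep}
We can choose $\bF$ and $\gamma$ so that $M\in\cM(\cF)$.
\end{claim}

\begin{subproof}
By Lemma \ref{lem:rank}(iii), the bases of $M$ are the spanning forests with two components $K_1,K_2$ such that $p(K_1)\neq0$. Now $p(K_1)=\varepsilon_1+\gamma\varepsilon_2$, where $\varepsilon_1,\varepsilon_2\in\{0,1,-1\}$ depend only on $K_1$. So $M$ depends only on which of $1+\gamma$ and $1-\gamma$ are zero.

In case (i), every field in $\cF$ has an element $\gamma\notin\{0,1,-1\}$, and all such choices give the same matroid. In each of cases (ii) and (iii), the choice $\gamma=1$ gives the same matroid over every field in $\cF$.
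\end{subproof}

\begin{claim}\label{cla:conn}
The matroid $M$ is $k$-connected.
\end{claim}

\begin{subproof}
Since $G$ is $(k+1)$-connected and has girth at least $k+1$, the matroid $M(G)$ is $(k+1)$-connected \cite[Section 8.6]{o11}. Passing from $M(G)$ to $M$ lowers the rank of $E$ by one and the rank of every subset by at most one. So $\lambda_M\geq\lambda_{M(G)}-1$.

Let $Z\subseteq E$ with $|Z|\leq|E-Z|$. If $|Z|\geq k$, then $\lambda_M(Z)\geq k-1$. If $|Z|<k$, then $\lambda_{M(G)}(Z)=|Z|$. So $Z$ is a forest, and $E-Z$ is spanning in $M(G)$ and hence in $M$. By Lemma \ref{lem:graph}(iii), the component of $(V,Z)$ containing $s_1$ contains none of $s_2,t_1,t_2$. Thus $Q_Z\neq\{0\}$, and $Z$ is independent in $M$ by Lemma \ref{lem:rank}(i). Therefore $\lambda_M(Z)=|Z|$.
\end{subproof}

Claims \ref{cla:rep} and \ref{cla:conn} complete the proof.
\end{proof}

\begin{remark}
The six differences of $s_1,t_1,s_2,t_2$ represent $M(K_4)$, and $p$ lies on the line spanned by two disjoint edges of $K_4$. In the signed-graphic representation of $M(K_4)$ used in \cite{gvz18}, these two edges have the same ends, so $p$ is a legitimate element of that frame. Before $p$ is contracted, our matroid is the $4$-sum of this rank-$3$ frame matroid with a graphic matroid. Replacing $G$ by a star with four leaves gives the gadget of \cite{gvz18}.
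\end{remark}

It remains to assemble the cases.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:connected}]
Suppose that $\cM(\cF)$ is neither the class of regular matroids nor the class of near-regular matroids. If it is the class of sixth-root-of-unity matroids, then Theorem \ref{thm:sixth} and Lemma \ref{lem:adversary} give a lower bound of $2^{n/6}/3$ evaluations whenever $n\geq12$ is a multiple of $6$.

Otherwise, we show that $\cM(\cF)$ contains one of the three classes in Theorem \ref{thm:width2}. If $\GF(2)\in\cF$, then by Tutte's theorem every field in $\cF$ has characteristic $2$, so $\cM(\cF)$ contains class (iii). If $\GF(3)\in\cF$, then Theorem \ref{thm:whittle} applies. The values $q=2,4,8$ have been excluded, so $q\in\{3,5,7\}$ and $\cM(\cF)$ contains class (ii). If $\cF$ contains neither field, then $\cM(\cF)$ contains class (i).

Fix $k\geq2$. For each $m>k$, Theorem \ref{thm:width2} gives a $k$-connected member of $\cM(\cF)$ with $n\leq cm$ elements. It has $2^m$ relaxations that are $k$-connected and lie outside $\cM(\cF)$. Note that $n\geq m$, so infinitely many values of $n$ occur. By Lemma \ref{lem:adversary}, at least $2^{n/c}/3$ evaluations are needed.
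\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Consequences}
The relaxations in Section \ref{sec:construction} are representable over no field. So the lower bounds apply to every class of representable matroids that contains one of our families. For example, the following strengthens the conclusion drawn from swirls in \cite[Section 5]{mwvz11}.

\begin{corollary}
For every $k$, the class of signed-graphic matroids is hard even when the input is promised to be $k$-connected.
\end{corollary}

\begin{proof}
Take $\bF=\GF(3)$ and $\gamma=1$ in the proof of Theorem \ref{thm:width2}. Modulo $Q$ we have $s_1+s_2=t_1+t_2$. Let $o=(s_1+s_2)/2$, and write $\bar v=v-o$ for each vertex $v$. Then $\bar s_2=-\bar s_1$ and $\bar t_2=-\bar t_1$. The $|V|-2$ vectors $\bar v$ with $v\notin\{s_2,t_2\}$ span every edge, and $r(M)=|V|-2$, so they form a basis. Each edge $\bar u-\bar v$ has at most two nonzero coordinates in this basis. Thus $M$ is signed-graphic, and Lemma \ref{lem:adversary} applies.
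\end{proof}

\subsection{The remaining cases}
We have not decided Conjecture \ref{con:nr}. By Theorem \ref{thm:main}, it is now the only open case of Problem \ref{prob:main}, and the near-regular matroids form the largest class $\cM(\cF)$ for which a polynomial-time algorithm could exist.

We also do not know whether sixth-root-of-unity matroids must be excluded from Theorem \ref{thm:connected}, but we expect so. Subject to the hypotheses proposed in \cite{gvz18}, Clark, Grace, Oxley, and Van Zwam \cite{cgovz21} showed that all sufficiently large and sufficiently connected sixth-root-of-unity matroids are near-regular. Those hypotheses and Conjecture \ref{con:nr} would therefore imply the following.

\begin{conjecture}
There is an integer $k$ such that one can decide in polynomial time, from a rank oracle, whether a $k$-connected matroid is a sixth-root-of-unity matroid.
\end{conjecture}

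If both conjectures hold, then the sixth-root-of-unity matroids form the only class $\cM(\cF)$ that is hard in general but becomes tractable for highly connected inputs.

\end{document}
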